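# Long runs of cycle lengths in 3-connected graphs of bounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyngsie and Merker proved that, for odd $k$, every sufficiently large 3-connected cubic graph has cycles of all lengths modulo $k$. We prove that every large 3-connected cubic graph on $n$ vertices has $n^c$ consecutive even cycle lengths, and also $n^c$ consecutive odd cycle lengths unless it is bipartite. This settles the modular problem for every $k$ and replaces a doubly exponential threshold by a polynomial one. We also extend their theorem to all 3-connected graphs of bounded degree.

## 1. Introduction

Lyngsie and Merker [9] showed that, for odd $k$, every 3-connected cubic graph with at least $3\cdot 2^{2^{10^6k^{16}}}$ vertices has cycles of all lengths modulo $k$. Their method gives half of the residues if $k\equiv2\pmod 4$ and a quarter if $4\mid k$, without determining which ones. They left open whether all even residues occur, and whether their theorem holds for $d$-regular graphs. I know of no later result that settles either question or improves their threshold.

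Related results use different hypotheses:

* Thomassen [12] obtained all even residues in graphs of minimum degree 3 and large girth.
* Gao, Huo, Liu and Ma [4] obtained all even residues under minimum degree $k+1$.
* Martinsson and Steiner [10] obtained all residues modulo odd $k$ in sufficiently good large expanders.
* For actual lengths, Gao, Li, Ma and Xie [5] found two consecutive even cycle lengths in every 3-connected graph on at least six vertices.

A *run* of size $t$ in a graph is a set $\{\ell,\ell+2,\dots,\ell+2(t-1)\}$ of cycle lengths. It is *even* or *odd* according to the parity of $\ell$.

**Theorem 1.** For every $\Delta\ge3$ there are $c>0$ and $n_0$ such that the following holds. Let $G$ be a 3-connected graph with $n\ge n_0$ vertices and maximum degree at most $\Delta$.

* (a) $G$ has a run of size at least $n^c$.
* (b) If $G$ is not bipartite, it has an odd run of size at least $n^c$.
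* (c) If $G$ is cubic, it has an even run of size at least $n^c$. The same holds if $G$ is bipartite, or if $G$ cannot be made bipartite by deleting at most two vertices.

A run of size $k$ covers all residues modulo an odd $k$, and all residues of its own parity modulo an even $k$. Both questions above therefore have positive answers.

**Corollary 2.** For every $\Delta$ there is $C$ with the following property. Let $k\ge2$, and let $G$ be 3-connected with maximum degree at most $\Delta$ and at least $k^C$ vertices.

* (i) If $k$ is odd, $G$ has cycles of all lengths modulo $k$.
* (ii) If $G$ is cubic, it has a cycle of length $m$ modulo $k$ for every $m$, except when $k$ is even, $m$ is odd and $G$ is bipartite.

The bounds are optimal apart from the exponents. Necessarily $c<1$, since there are 3-connected cubic graphs of circumference $O(n^{\log_9 8})$ [2]. The graphs $K_{3,t}$ show that the degree bound cannot be dropped, and [9, Theorem 6.4] shows that 2-connectivity does not suffice. I do not know whether even runs exist in the bounded-degree graphs not covered by (c).

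The proof finds a cycle that can be modified independently in polynomially many places. An additive lemma turns these modifications into a run. The construction depends on whether $G$ can be contracted to a long path or cycle.

## 2. Tools

Implicit constants depend only on $\Delta$, and $n=|V(G)|$ is large. A vertex set is *connected* if it induces a connected graph. We write $|P|$ for the length of a path $P$.

We use the sunflower lemma [3] and Menger's theorem, including its augmenting form: if there is a 3-fan from $v$ to a set $S$, then the ends of any 2-fan from $v$ to $S$ are among the ends of some such 3-fan. We also use four known results.

**(F1) $st$-numberings [8].** If $xy$ is an edge of a 2-connected graph, the vertices can be ordered with $x$ first and $y$ last so that every other vertex has an earlier and a later neighbour.

**(F2) Tutte's decomposition [13].** Every connected graph has a tree-decomposition with the following properties.

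* Each adhesion set has one or two vertices. Each of these has a neighbour strictly on either side of the corresponding separation.
* Each bag with at least four vertices is the set of branch vertices of a subgraph that is a subdivision of a 3-connected graph.

To obtain this form, decompose each block and triangulate the torsos that are cycles.

**(F3) Jackson and Wormald [6].** There is $\gamma=\gamma(\Delta)>0$ such that 3-connected graphs of order $N$ and maximum degree at most $\Delta$ have circumference $\Omega(N^\gamma)$.

**(F4) Lyngsie and Merker [9, Theorems 4.3 and 4.4].** Let $x,y$ be distinct vertices of degree 2 in a 2-connected subcubic graph. There are two $x$–$y$ paths whose lengths differ by 1 or 2 in each of these cases:

* the graph has at most three vertices of degree 2;
* it has four, and $x,y$ are neither adjacent nor opposite in a 4-cycle.

The next lemma follows from (F3) by a substitution construction as in [2].

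**Lemma 3.** Let $H$ be 3-connected with maximum degree at most $\Delta$, and let $S$ be a set of $s\ge2$ vertices of degree 3. Then some cycle contains at least $(s-1)^\gamma$ vertices of $S$.

*Proof.* Let $t\ge2$ be the largest number of vertices of $S$ on a cycle, and fix $z\in S$. Put $H_1=H$. Form $H_{i+1}$ from $H$ by replacing each vertex of $S\setminus\{z\}$ with a copy of $H_i-z$, attaching its three edges to the three former neighbours of $z$.

This operation preserves 3-connectivity and the degree bound, and $H_i$ has at least $(s-1)^i$ vertices. A cycle enters each copy at most once, so the circumferences satisfy $c_{i+1}\le |V(H)|+tc_i$. Hence $c_i\le |V(H)|\,t^i$. Apply (F3) and let $i\to\infty$. ∎

## 3. Flexible sets and necklaces

Call a set $T$ of integers *$(d,h)$-flexible* if $d$ is a sum of at most $h$ elements of $T-T$, with repetitions allowed. The next proof uses the standard spanning property of maximal dissociated sets (see [11]).

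**Lemma 4.** Fix $h$. If $T_1,\dots,T_m\subseteq[0,n]$ are $(d,h)$-flexible, then $T_1+\dots+T_m$ contains an arithmetic progression with difference $d$ and $\Omega(m/\log n)$ terms.

*Proof.* Choose $v_i\in(T_i-T_i)^h$ with coordinate sum $d$. Call an index set $J$ *dissociated* if the subset sums of $(v_j)_{j\in J}$ are distinct. In that case $2^{|J|}\le(2|J|n+1)^h$, so $|J|\le s$ for some integer $s=O(\log n)$.

Consider any group of $hs+1$ indices. Successively choose $J_1,\dots,J_h$, each a maximal dissociated subset of the unused indices in the group. Some index $i$ remains. By maximality, for each $r$ we have $v_i=\sum_{j\in J_r}\varepsilon_jv_j$ with $\varepsilon_j\in\{0,\pm1\}$. Taking the $r$th coordinate of the $r$th equation and summing gives
$$d=\sum_{r=1}^h\ \sum_{j\in J_r}\varepsilon_jv_j(r).$$
Each $j$ contributes a single element of $T_j-T_j$. So the sumset of the group contains two numbers differing by $d$. Now add the sumsets of $\lfloor m/(hs+1)\rfloor$ disjoint groups. ∎

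We use two sources of flexibility. For the first, fix some disjoint oriented paths, called *rails*, and an integer function $\varphi$ on their vertices. A *jump* is a path with distinct ends on the rails and no other vertex or edge on them. For a path $Q$ from a rail vertex $u$ to a rail vertex $u'$, put
$$d(Q)=|Q|+\varphi(u)-\varphi(u').$$
Call $Q$ *forward* if $u,u'$ lie on different rails, or if $u$ precedes $u'$ on one rail.

**Lemma 5.** Suppose that one of the following exists:

* an edge joining two different rails;
* a 3-fan from a vertex off the rails to the rails, whose ends are not all on one rail and one of whose paths is a single edge.

Then 2 is a signed sum of at most three numbers $d(Q)$, where each $Q$ is a forward jump in this edge or fan.

*Proof.* For an edge, add the values of its two orientations. For a fan, let $p$ be the end of the single edge. Name the other ends $q,r$ so that ends on a common rail occur in the order $q,p,r$. This is possible because at most one pair of ends shares a rail. The jumps $q\to p$, $p\to r$ and $q\to r$ are forward, and
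$$d(q\to p)+d(p\to r)-d(q\to r)=2.\qquad∎$$

The second source is the $\theta$-necklace of [9]. A *bead* is a cycle with a chord $vw$, together with two *ends*, one in the interior of each $v$–$w$ arc. There are four paths between the ends. The total length of the two using the chord exceeds that of the other two by 2. Their lengths therefore form a $(2,2)$-flexible set.

A *necklace* consists of disjoint beads joined end to end in cyclic order by disjoint paths that otherwise avoid the beads. A *through cycle* is a cycle using all the joining paths.

**Lemma 6.** Let $x,y$ be vertices of a graph $F$ such that $F+xy$ is 2-connected. Let $v\notin V(F)$ have at least three neighbours in $F$. Then there are a neighbour $w$ of $v$ and disjoint connected sets $A\ni x$, $B\ni y$ in $F-w$, each adjacent to both $v$ and $w$.

*Proof.* Order $F+xy$ by (F1). Let $w$ be a neighbour of $v$ other than its first and last. Let $A$ and $B$ consist of the vertices before and after $w$, respectively. ∎

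In this situation, $v$–$w$ paths through $A$ and through $B$ form a bead with chord $vw$. We can choose its ends so that they are joined to $x$ within $A$ and to $y$ within $B$ by paths otherwise avoiding the bead.

**Lemma 7.** Let $G$ be 2-connected and contain a necklace $N$ with $m$ beads.

* (i) $G$ has a run of size $\Omega(m/\log n)$ with the parity of any given through cycle.
* (ii) If $G$ is not bipartite, it has an odd run of size $\Omega(m/\log n)$.

*Proof.* (i) If all beads are bipartite, all through cycles have the same parity, and Lemma 4 applies. A non-bipartite bead is 2-connected, so it has paths of both parities between its ends. Use it to fix the parity, and apply Lemma 4 to the other beads.

(ii) We may assume that all through cycles are even. Then $N$ is bipartite. Take an odd cycle $Z$ of $G$. If it meets $N$ in at least two vertices, split it at those vertices. Otherwise, join it to $N$ by two disjoint paths and choose between the two resulting arcs of $Z$. In either case we find a path $Q$, with only its ends in $N$, whose parity disagrees with the 2-colouring of $N$.

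One of the ways around $N$ between the ends of $Q$ passes through at least $(m-2)/2$ whole beads. If both ends lie in one bead, use its 2-connectivity to go around all the others. Adding $Q$ gives a necklace with an odd through cycle, and (i) applies. ∎

## 4. Graphs without long tubes

For $R\ge4$, an *$R$-tube* in a connected graph is a partition of its vertices into connected sets $W_1,\dots,W_R$ whose contraction gives the path or the cycle $W_1\dots W_R$. The sets $W_i$ are its *sections*, and the tube is accordingly *linear* or *cyclic*. We need two observations.

**(O1)** Let $K_1,\dots,K_R$ be disjoint connected sets in a connected graph. Suppose that every path between two of them, with interior outside their union, joins cyclically consecutive sets. Then there is an $R$-tube: add each component of the remainder to one adjacent $K_i$.

**(O2)** Suppose $G$ is connected, has maximum degree at most $\Delta$ and has no $R$-tube. If $|U|\le u$, then no component of $G-U$ has a $(\Delta u+1)(R+1)$-tube. Indeed, such a tube has $R$ consecutive sections containing no neighbour of $U$, and (O1) applies to these in $G$.

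**Lemma 8.** Let $G$ be connected, with maximum degree at most $\Delta$ and no $R$-tube. Let $a,b$ be vertices, and let $X_1,\dots,X_m$ be disjoint connected sets. Suppose that for each $i$ there is a set $Z_i$ of at most five vertices such that $X_i\cup Z_i$ avoids and separates $a,b$, but $Z_i$ does not separate them. Then $m\le R^{O(1)}$.

*Proof.* We may assume $X_i\cap Z_i=\emptyset$. By the sunflower lemma, keep $\Omega(m^{\Omega(1)})$ indices for which all intersections $Z_i\cap Z_j$, $i\ne j$, equal one set $Z$. Each $Z_i$ meets at most five sets $X_j$. We can therefore keep a further constant proportion, say $m'$ indices, for which the sets $S_i=X_i\cup(Z_i\setminus Z)$ are disjoint.

The vertices $a,b$ and the retained sets $X_i$ lie in one component of $G-Z$. Contract these $X_i$ in that component, obtaining $G'$. By (O2), $G'$ has no $R'$-tube, where $R'=(5\Delta+1)(R+1)$. It has $m'$ disjoint $a$–$b$ separators, each of size at most 6.

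Let $\lambda(v)$ be the least number of vertices of these separators on an $a$–$v$ path, and put $A_t=\{v:\lambda(v)<t\}$. For $1\le t\le m'$, the set $A_t$ contains $a$ and not $b$. Its external neighbours are separator vertices with $\lambda=t$. Hence $|N(A_t)|\le12$ for at least $m'/2$ values of $t$. Call these values *levels*.

For levels $s<t$, call $A_t\setminus A_s$ a *slab*. A component of the slab is *crossing* if it has a neighbour in $A_s$ and a neighbour outside $A_t$. A slab has between 1 and 12 crossing components. Since $\lambda$ changes by at most 1 along an edge, each of them contains a crossing component of every subslab.

Suppose there are more than $(R')^{12}$ levels. Take a slab spanning $(R')^{12}$ gaps between levels, and divide it into $R'$ subslabs spanning equally many gaps. If some subslab has more crossing components than its parent, repeat inside that subslab. The number can increase at most 11 times. We therefore reach a slab whose $R'$ subslabs all have as many crossing components as it does.

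A crossing component $K$ of this slab contains exactly one crossing component $K_i$ of the $i$th subslab. For $1<i<R'$, a path from $K_i$ that leaves subslabs $i-1,i,i+1$ must first cross subslab $i-1$ or $i+1$ within $K$. It therefore meets $K_{i-1}$ or $K_{i+1}$. Now (O1) gives an $R'$-tube, a contradiction. Thus $m'\le2(R')^{12}$. ∎

A *gadget* with *centre* $v$ is a set $B\cup\{v\}$ such that $v\notin B$, the graph $G[B]$ is 2-connected, and $N(v)\subseteq B$. If $v$ has degree at least 3, Lemma 6 joins any two vertices of $B$ through a bead inside the gadget.

**Lemma 9.** Let $G$ be 3-connected, with maximum degree at most $\Delta$ and no $R$-tube, where $R\ge\log n$. Then $G$ has at least $n/R^{O(1)}$ disjoint gadgets, each of size at most $R^{O(1)}$.

*Proof.* For a connected set $A$, let $\partial A$ be the set of its vertices with a neighbour outside $A$. Call $v\in A$ *good* if it is the centre of a gadget contained in $A$.

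*Step 1: at most $R^{C_1}|\partial A|$ vertices of $A$ are not good, for a constant $C_1$.*

Apply (F2) to $G[A]$. A vertex $v\notin\partial A$ in no adhesion set lies in a single bag, together with all its neighbours. Deleting $v$ from the corresponding subdivision leaves a 2-connected graph, so $v$ is good. It remains to count the vertices in adhesion sets.

For each vertex of $\partial A$, mark one bag containing it. Since $G$ is 3-connected, each strict side of each separation meets $\partial A$. Thus all leaves of the tree are marked. Its edges can therefore be covered by at most $2|\partial A|$ paths whose interior nodes are unmarked and have degree 2.

Fix one such path. Let $Z_0$ be the union of its first and last adhesion sets, so $|Z_0|\le4$. Let $I$ be the union of its interior bags, minus $Z_0$. Then $I\cap\partial A=\emptyset$ and $N_G(I)\subseteq Z_0$.

Suppose $v\in I\setminus N(Z_0)$ lies in an adhesion set $S$ on the path. Its neighbours on the two strict sides give two distinct components of $G-(Z_0\cup S)$, both contained in $I$ and adjacent to $v$. By 3-connectivity, each contains a neighbour of $Z_0$. Hence some $a,b\in N(Z_0)$ are separated by $Z_0\cup S$ but not by $Z_0\cup(S\setminus\{v\})$.

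There are $O(1)$ choices of $a,b$. Lemma 8, with singleton sets $X_i$, bounds the number of such $v$ by $R^{O(1)}$. Summing over the paths proves Step 1.

*Step 2: finding a small gadget outside a given set.*

Put $\delta=1/(10\Delta R^{C_1})$, and let $|U|\le\delta n$. Partition $V(G)\setminus U$ by ball growing [1]. In the remaining graph, grow a ball until the next layer has at most $\delta$ times as many vertices as the ball. Remove the ball and repeat.

Each part has radius at most $\rho=O(\delta^{-1}\log n)\le R^{O(1)}$. At most $\Delta\delta n$ edges join different parts, so $\sum_A|\partial A|\le3\Delta\delta n$. By Step 1, some part $A$ contains a good vertex $v$.

Deleting at most two vertices splits a breadth-first tree of $G[A]$ into at most $2\Delta$ trees of diameter at most $2\rho$. So all components of $G[A]$ after such a deletion have diameter $O(\rho)$.

For each pair $x,y\in N(v)$, choose a shortest $x$–$y$ path in $G[A]-v$. For each interior vertex $p$ of this path, also choose a shortest $x$–$y$ path in $G[A]-v-p$. These paths exist because $v$ is good. Their union has $O(\rho^2)$ vertices, and in it no vertex separates two neighbours of $v$. Thus $N(v)$ lies in one 2-connected block of the union. This gives a gadget of size $O(\rho^2)$ disjoint from $U$.

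Finally, choose gadgets greedily until their union has more than $\delta n$ vertices. ∎

**Proposition 10.** There is $\beta=\beta(\Delta)>0$ such that the following holds for $R=\lfloor n^\beta\rfloor$. If $G$ is 3-connected, has maximum degree at most $\Delta$ and has no $R$-tube, then it has an even run of size at least $R$. Unless it is bipartite, it also has an odd run of that size.

*Proof.* Put $M=\lfloor n^\eta\rfloor$ and $\beta=\eta\gamma/3$, where $\eta>0$ will be small. Lemma 9 gives at least $n/M^{O(1)}$ disjoint gadgets $X_i$, with centres $v_i$ and size at most $M^{O(1)}$. Discard one gadget and call its centre $r$.

We build a set $I$ of $M$ indices while maintaining a pool $J$ of other indices. Initially $I$ is empty and $J$ contains all indices. We maintain the following property:

> For each $i\in I\cup J$, the graph $G-\bigcup_{l\in I\setminus\{i\}}X_l$ has three internally disjoint $r$–$v_i$ paths.

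Say that $j\in J\setminus\{i\}$ *harms* $i$ if also deleting $X_j$ destroys this property for $i$. By Menger's theorem, (O2) and Lemma 8, each $i$ is harmed by at most $K=M^{O(1)}$ indices.

At least half of the indices in $J$ harm at most $2K$ members of $J$. If $|J|>2MK$, one of them harms no member of $I$. Move it to $I$ and discard the indices it harms. For sufficiently small $\eta$, the initial pool has at least $10MK$ members, so we can complete $M$ steps.

For each $i\in I$, stop its three paths at their first vertices in $X_i$. These are three distinct vertices other than $v_i$. Keep $\Omega(M)$ indices whose fans use the same three edges at $r$. Let $H$ be the union of these fans, with the three ends of the $i$th fan identified to a vertex $x_i$. Then $x_i$ has degree 3 in $H$.

No set of at most two vertices separates $x_i$ from $x_j$. If the set misses $r$, both can reach $r$. If it contains $r$, each can still reach two of the three neighbours of $r$.

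Consequently all the $x_i$ lie in one bag of the decomposition (F2) of $H$. By Lemma 3, some cycle of $H$ contains $\Omega(M^\gamma)$ of them. Applying Lemma 6 in the corresponding gadgets gives a necklace $N$ in $G$ with $m=\Omega(R^3)$ beads. Lemma 7(ii) supplies the odd run.

For the even run, we may assume that all through cycles of $N$ are odd, so all beads are bipartite. Split $V(N)$ into $R$ cyclically consecutive connected sets, each containing at least $\lfloor m/R\rfloor$ whole beads. By (O1), a path $Q$ with interior outside $N$ joins two nonconsecutive sets.

The two ways around $N$ between the ends of $Q$ have different parities. Each passes through at least $\lfloor m/R\rfloor$ whole beads. One of them forms with $Q$ a necklace having an even through cycle, and Lemma 7(i) applies. ∎

## 5. Graphs with long tubes

In this section $G$ is 3-connected.

**Lemma 11.** If $G$ has a cyclic $R$-tube with $R$ large, then it has a necklace with $\Omega(R)$ beads. If two consecutive sections together contain an odd cycle, then $G$ has an even run of size $\Omega(R/\log n)$.

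*Proof.* If there is such an odd cycle $Z$, number the sections so that it lies in $W_R\cup W_1$.

Call $i$ *pinched* if one vertex of $W_i$ meets all $W_{i-1}$–$W_{i+1}$ paths through $W_i$. Two nonconsecutive pinched indices would give a 2-cut. So at most two indices are pinched.

Let $i\le R-3$ be a positive multiple of 5 that is not pinched, and choose $v\in W_i$. Form $F$ from $G[W_{i-2}\cup\dots\cup W_{i+2}]-v$ by contracting its first and last sections to $x$ and $y$.

The graph $F-x-y$ is connected, since $i$ is not pinched and $G-v$ is connected. So neither $x$ nor $y$ is a cutvertex of $F+xy$. Any other cutvertex would form a 2-cut of $G$ with $v$. Thus $F+xy$ is 2-connected.

Lemma 6 now gives a neighbour $w$ of $v$ and disjoint connected sets $A_i\supseteq W_{i-2}$ and $B_i\supseteq W_{i+2}$ within these five sections. Choose $v$–$w$ paths with nonempty interiors $A_i'\subseteq A_i$ and $B_i'\subseteq B_i$. For cyclically successive chosen indices $i,j$, take a $B_i'$–$A_j'$ path within $B_i$, $A_j$ and the intervening sections. This produces the necklace.

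Let $s,t$ be the first and last chosen indices. The region available for joining $B_t'$ to $A_s'$ is $E_2\cup W_R\cup W_1\cup E_1$, where $E_1\supseteq W_2\cup A_s$ and $E_2\supseteq B_t\cup W_{R-1}$ are connected. Contract $A_s'$ and $B_t'$ to single vertices.

No one vertex meets all paths in this region from $Z$ to these two vertices. For a vertex in $E_1$, use $E_2$, and vice versa. For a vertex in $W_R\cup W_1$, use the 2-connectivity of $G$. Hence there are disjoint paths from $Z$ to $A_s'$ and $B_t'$. A suitable arc of $Z$ closes the necklace with an even through cycle. Apply Lemma 7(i). ∎

**Lemma 12.** Let $W_1,\dots,W_t$ be consecutive sections of a tube, with $t$ large and no edge between $W_1$ and $W_t$. Let $H$ be the graph they induce, and let $Z$ be a connected subgraph of $G[W_1]$. If $H$ has three disjoint $Z$–$W_t$ paths, then it has a run of size $\Omega(t/\log n)$. If $Z$ is an odd cycle, it has such runs of both parities.

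*Proof.* Delete vertices from the sections $W_i$ with $20\mid i$ and $i\le t-20$, one at a time, as long as three disjoint $Z$–$W_t$ paths remain. In the resulting graph $H'$, take three such paths $P_1,P_2,P_3$ as rails.

*Local cuts.* For each such $i$, choose a surviving vertex $u\in W_i$. By minimality and Menger's theorem, $u$ belongs to a set $S_i$ of three vertices meeting all $Z$–$W_t$ paths of $H'$. This set has one vertex on each rail.

Choose $p\in\{i-3,i-2,i-1\}$ and $q\in\{i+1,i+2,i+3\}$ so that $W_p,W_q$ miss $S_i$. The three initial rail segments up to their first vertices in $W_p$ avoid $u$, so one avoids $S_i$. Similarly, a final rail segment from $W_q$ avoids $S_i$. Since $W_p,W_q$ are connected, $S_i$ meets every $W_p$–$W_q$ subpath of each rail. Therefore
$$S_i\subseteq W_{i-2}\cup\dots\cup W_{i+2}.$$

Between $S_i$ and $S_{i+20}$, call $W_{i+3}\cup\dots\cup W_{i+17}$ a *zone*. It is connected. It is joined to $W_t$ avoiding $S_i$, and to $Z$ avoiding $S_{i+20}$. So each rail visits this zone only after $S_i$ and before $S_{i+20}$.

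*Routes.* Group the zones into $\Omega(t)$ consecutive groups of five, including the rail segments between the bounding cuts of each group. A *route* through a group is a pair of disjoint paths within it, from the two vertices of $P_1\cup P_2$ in its first cut to those in its last cut. Routes of different groups concatenate. We claim that the set $T$ of total route lengths in a group is $(2,3)$-flexible.

In each zone, the jumps connect all three rails to one another, directly or indirectly. A route can use a jump to move one path onto the unused rail. Hence the first two zones allow any rail $P_k$ to be unused on entering the middle zone. Fix such a partial route, with total length $\alpha_k$. Similarly, fix a completion through the last two zones for each possible unused rail.

For $u\in P_k$ in the middle zone, let $\varphi(u)$ be its distance along $P_k$ from the preceding cut, minus $\alpha_k$. Every forward jump $Q$ in this zone satisfies $d(Q)\in T-T$:

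* If $Q$ goes from $P_k$ to $P_l$ with $k\ne l$, compare the route using $Q$ and the third rail with the route using $P_l$ and the third rail. Their lengths differ by $d(Q)$.
* If $Q$ has both ends on one rail, substitute it for the corresponding segment of that rail.

The central section $W_j$ of the middle zone is connected and meets all the rails. It therefore contains a jump from some $p$ to some $q$ on a different rail. If this jump is an edge, Lemma 5 proves the claim.

Otherwise, let $v$ be its second vertex. Let $Y$ be any set of at most two vertices other than $v$. Since $G-Y$ is connected, $v$ can reach, within the zone and avoiding $Y$, all of $W_{j+1},W_{j+2},W_{j+3}$ or all of $W_{j-1},W_{j-2},W_{j-3}$. One of these three sections misses $Y$, and it is connected and meets the rails.

Thus the zone contains a 3-fan from $v$ to the rails. We may choose it with $p,q$ among its ends, and replace its path to $p$ by the edge $vp$. Lemma 5 again proves the claim.

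Close the concatenated routes using the remaining parts of $P_1,P_2$ and paths in $Z$ and $W_t$. Lemma 4 gives the run. If $Z$ is an odd cycle, its two arcs give both parities. ∎

The next section proves the following statement.

**Proposition 13.** Let $G$ be cubic, 3-connected and non-bipartite. Suppose it has a cyclic $m$-tube, with $m$ large and at most two edges between consecutive sections. Then it has an even run of size $\Omega(\sqrt m/\log n)$.

**Proof of Theorem 1.** Take $R$ from Proposition 10. We may assume that $G$ has an $R$-tube. Since sections are connected, a linear sequence of sections induces a bipartite graph whenever every two consecutive sections do.

Suppose the tube is linear. If $G$ is not bipartite, then by symmetry there is an odd cycle $Z$ in $W_i\cup W_{i+1}$ with $i\le R/2$. In this case, merge the first $i+1$ sections. If $G$ is bipartite, merge the first three sections and let $Z$ be the graph they induce. In both cases, also merge the last three sections. Menger's theorem and Lemma 12 give all the required runs.

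Suppose the tube is cyclic. Lemmas 11 and 7 give (a) and (b), and also (c) for bipartite $G$. For the rest of (c), Lemma 11 lets us assume that every two consecutive sections induce a bipartite graph.

Put $k=\lfloor\sqrt R\rfloor$. If some $k-2$ consecutive sections contain three disjoint paths between their end sections, Lemma 12 gives a run in a bipartite subgraph. This run is even. So assume that there is no such sequence.

Take any $k-2$ consecutive sections. A set $Y$ of at most two vertices meets all paths within them between their end sections. Properly 2-colour the complementary sequence of sections, including those two end sections. Each component of the chosen sequence minus $Y$ meets at most one end section, so the colouring extends to $G-Y$. Thus $G-Y$ is bipartite, and only the cubic case of (c) remains.

If $G$ is cubic, take $k$ disjoint sequences of $k$ consecutive sections. In none of them are there three edge-disjoint paths between the end sections, because the interiors of such paths would be disjoint and would cross the middle $k-2$ sections. Each sequence therefore has a minimal edge cut of size at most 2 separating its end sections. Both sides of this cut are connected. These cuts define a cyclic $k$-tube to which Proposition 13 applies. ∎

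## 6. The remaining cubic case

In a cubic graph, the *legs* of a vertex set are the edges leaving it. A set with $j$ legs is a *$j$-pole*. Call a 3-connected cubic graph *tight* if every 3-edge-cut has a side consisting of one vertex.

Counting the legs of components, and of the two sides of a cut edge, gives two standard facts.

* In a 3-connected cubic graph, a 3-pole is a single vertex or induces a 2-connected graph.
* In a tight graph, a 4-pole induces $K_2$ or a 2-connected graph.

Counting degrees modulo 3 also shows that, if a 3-pole induces a bipartite graph, its three legs start in the same colour class.

**Lemma 14.** Let $M$ be a 4-pole in a tight bipartite graph, and let $x,y$ be the ends in $M$ of two of its legs. Then $M$ contains two $x$–$y$ paths whose lengths differ by 2 or 4, unless it induces $K_2$ or a 4-cycle with $x,y$ opposite.

*Proof.* Suppose otherwise. By (F4), $x,y$ are adjacent or opposite in a 4-cycle.

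If they are adjacent, $M\setminus\{x,y\}$ is a 4-pole. Their other neighbours $x',y'$ in $M$ have different colours. No two $x'$–$y'$ paths in this smaller pole differ in length by 2. So $x',y'$ are adjacent, either because the pole is $K_2$ or by (F4). This gives $x$–$y$ paths of lengths 1 and 3.

If they are opposite in a cycle $xzyz'$, then 2-connectivity gives $z,z'$ further neighbours $x',y'$ in $M$. Deleting the cycle leaves a 4-pole in which $x',y'$ have the same colour. As before, they are equal or opposite in a 4-cycle. This gives an $x$–$y$ path of length 2 and one of length 4 or 6. Both cases are contradictions. ∎

**Lemma 15.** There is an absolute constant $h$ with the following property. Let $e=aa'$ and $f=bb'$ be disjoint edges of a tight bipartite graph $H$. Give the edges incident with $a,a',b,b'$ arbitrary integer lengths, and all other edges length 1. Then the set $T$ of lengths of cycles through $e$ and $f$ is $(4,h)$-flexible.

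*Proof.* Write $x\approx y$ if $x-y$ is a sum of boundedly many elements of $T-T$. We combine only boundedly many relations, so it suffices to prove $2\approx0$ or $4\approx0$.

By tightness, there are four edge-disjoint paths from $\{a,a'\}$ to $\{b,b'\}$. They are internally disjoint, and we call them rails. A *bridge* is a non-rail edge between interior rail vertices, or a component outside the rails together with its legs. Each interior rail vertex is an attachment of exactly one bridge.

Following Tutte's rerouting argument (see, for example, [7]), choose the rails to maximise the number of non-rail vertices in bridges attached to at least two rails. Then every bridge attaches to at least two rails.

To see this, suppose some bridges attach to only one rail, and take a maximal subpath covered by their overlapping spans. Since there is no 2-edge-cut, this subpath contains an attachment $z$ of a bridge reaching another rail. Rerouting through a bridge whose span contains $z$ increases the maximised quantity, a contradiction.

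By 3-connectivity and fan augmentation, every bridge now contains one of the configurations of Lemma 5.

**Case 1: the rails join $a$–$b$, $a$–$b'$, $a'$–$b$ and $a'$–$b'$.**

The two pairs of disjoint rails have equivalent total lengths under $\approx$. We can therefore assign numbers $\pi$ to the four ends so that each rail has length $\approx\pi(\text{end})-\pi(\text{start})$. Let $\varphi(u)$ be $\pi(\text{start})$ plus the distance to $u$ along its rail.

A forward jump $Q$ from rail $P$ to rail $P'$ gives a path from the start of $P$ to the end of $P'$. This path avoids the rail joining the other two ends. Hence $d(Q)\approx0$. A bridge exists because $H\ne K_4$, and Lemma 5 gives $2\approx0$.

**Case 2: rails $P_1,P_2$ join $a$ to $b$, and rails $P_3,P_4$ join $a'$ to $b'$.**

Up to exchanging $b$ and $b'$, this is the only other case. We have $|P_1|\approx|P_2|$ and $|P_3|\approx|P_4|$. Put $C=P_1\cup P_2$ and $C'=P_3\cup P_4$. Let $\varphi$ be the distance from the start along each rail.

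A *detour of $C$* is a path between two interior rail vertices of $C$ that otherwise avoids $C$ and also avoids one of $P_3,P_4$. Define detours of $C'$ symmetrically. Every forward detour $Q$ has $d(Q)\approx0$. We use two consequences of rerouting.

1. If a detour $Q$ joins vertices $u,u'$ on different rails, then $2|Q|\approx0$ and $2\varphi(u)\approx2\varphi(u')$. This follows by using both orientations of $Q$.
2. If $Q,Q'$ are disjoint jumps from $C$ to $C'$ with ends on all four rails, then $2(|Q|+|Q'|)\approx0$. Indeed, two cycles through $e,f$ use both jumps, and together they use every rail edge once.

If a bridge attaches only to $C$ or only to $C'$, Lemma 5 finishes the proof. So assume that every bridge attaches to both. Say that an interior rail vertex *sees* a rail of the other cycle if its bridge attaches to that rail. Two vertices seeing the same rail are joined by a detour.

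*Case 2A: each rail is seen from at most one rail.*

Number the rails so that $P_1$ and $P_3$ are joined by a bridge. Their interiors and their bridges form a 4-pole $M$. It contains disjoint paths joining the legs at $a,b$ and the legs at $a',b'$. So, for the legs at $a,b$, it is not the exceptional 4-cycle of Lemma 14.

Using $P_4$ as the second path, Lemma 14 finishes the proof unless $M$ induces $K_2$. In that event, bipartiteness gives $P_2$ an interior vertex, and the same argument applies to $P_2,P_4$. We are left with two jumps of length 1, and (2) gives $4\approx0$.

*Case 2B: some rail, say $P_3$, is seen from both $P_1$ and $P_2$.*

**Claim.** We may assume that exactly one vertex $y_i$ of $P_i$ sees $P_3$, for $i=1,2$.

Two vertices of $P_4$ that see the same rail have detours to a common vertex of $P_3$. If their distance along $P_4$ is 1 or 2, then (1) finishes the proof. So $P_4$ has at most two interior vertices, and at most one sees $P_1$.

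Suppose that $y,y'$, in this order, are successive vertices of $P_1$ that see $P_3$. By (1), we may assume their distance along $P_1$ is at least 3. The vertices between them see only $P_4$. They therefore belong to a single bridge $B$, which has exactly one attachment on $C'$.

If $B$ attaches to $P_2$, apply (1) to two adjacent vertices between $y$ and $y'$, obtaining $2\approx0$.

Suppose instead that $B$ attaches to $P_1$ at a vertex $z$ after $y'$. Let $u$ be the predecessor of $y'$, and let $Q$ be a $u$–$z$ jump in $B$. Take a detour $Q'$ from some $y_2\in P_2$ to $y'$, using only $P_3$ and bridges attached to it. The path
$$aP_2y_2\,Q'\,y'u\,Q\,zP_1b$$
avoids $P_4$ and has length $|P_1|+d(Q')+d(Q)+2$. Thus $2\approx0$. An attachment before $y$ is symmetric.

In the remaining situation, the vertices strictly between $y,y'$ and the non-rail vertices of $B$ form a 3-pole with more than one vertex. This contradicts tightness. The argument for $P_2$ is the same, proving the claim.

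Now suppose some bridge $B$ attaches to both $P_3$ and $P_4$. The claim also applies with $C,C'$ exchanged, so $B$ has at most one attachment on each rail. If it has three attachments, its interior is one vertex. This gives a detour of length 2 between $P_3,P_4$, and we are done by (1).

If it has four attachments, apply Lemma 14 to its interior and the legs at $y_1,y_2$. We are done unless the interior is exceptional. In the exceptional cases, $B$ contains a $y_1$–$y_2$ detour of length $g\in\{2,3,4\}$, and $2g\approx0$. The case $g=2$ is finished. For $g=3,4$, the bridge contains two jumps as in (2), each of length $g-1$. Thus $4(g-1)\approx0\approx4g$, giving $4\approx0$.

Finally, suppose no bridge attaches to both $P_3$ and $P_4$. The interior of $P_3$ and the interiors of its bridges form a 4-pole $M$, with legs to $a',b',y_1,y_2$. Let $x_1,x_2$ be the ends in $M$ of the last two legs. By Lemma 14, we may assume that $M$ induces $K_2$ or a 4-cycle with $x_1,x_2$ opposite. If $x_1=x_2$, apply (1).

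Otherwise, let $\ell\in\{1,2\}$ be their distance in $M$. Let $\sigma$ be the total length of the legs to $a',b'$, so $|P_3|=\sigma+\ell$. Put $L=|aP_2y_2|+|y_1P_1b|$.

There are disjoint paths through $M$ joining $a'$ to $y_1$ and $y_2$ to $b'$, after exchanging the indices 1 and 2 if necessary. They give an $a'$–$b$ path and an $a$–$b'$ path of total length $L+\sigma+2\ell$. On the other hand, the detour from $y_2$ to $y_1$, together with $P_4$, gives total length
$$L+\ell+2+|P_4|\approx L+\sigma+2\ell+2.$$
Hence $2\approx0$. ∎

**Proof of Proposition 13.** Choose such a tube $Y_1,\dots,Y_m$ with $m$ maximal. By Lemma 11, we may assume that every two consecutive sections induce a bipartite graph.

Let $F$ be the set of edges between two consecutive sections. Then $G-F$ is connected and bipartite. Since the two sections together induce a bipartite graph, either all edges of $F$ respect the colouring of $G-F$ or none does. As $G$ is not bipartite, none does. Counting degrees modulo 3 now shows that $F$ has exactly two edges, one inside each colour class.

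Thus, in each $Y_i$, the two edges from $Y_{i-1}$ end at vertices $a,a'$ of different colours. The same holds for the ends $b,b'$ of the edges from $Y_{i+1}$. Adding $e=aa'$ and $f=bb'$ to $G[Y_i]$ gives a connected bipartite cubic multigraph $H_i$. In particular, $H_i$ has no cut edge.

Say that a set *holds* an edge if it contains both its ends. A subset of $Y_i$ holding neither $e$ nor $f$ has equally many legs in $H_i$ and in $G$. So a 2-edge-cut of $H_i$ would have one side holding $e$ and the other holding $f$. Both sides would be 4-poles of $G$, and hence connected. This contradicts the maximality of $m$.

Therefore $H_i$ is 3-edge-connected. Either $G[Y_i]=K_2$, or $H_i$ is simple and 3-connected.

Let $T_i$ be the set of total lengths of two disjoint, possibly trivial, paths in $G[Y_i]$ from $\{a,a'\}$ to $\{b,b'\}$. These pairs correspond to cycles of $H_i$ through $e,f$. We claim that $T_i$ is $(4,h)$-flexible whenever $|Y_i|>2$, where we take $h\ge2$. Call a cut *nontrivial* if both sides have more than one vertex.

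* **The edges $e,f$ share an end.** Delete that end and apply (F4). By bipartiteness, we obtain two elements of $T_i$ differing by 2.

* **A nontrivial 3-edge-cut has a side $S$ holding neither edge.** Contract $S$ to a vertex $z$. The resulting graph is 3-connected and has a cycle through $e,f,z$. Indeed, if a cycle through $e,f$ misses $z$, a 3-fan from $z$ has two ends on one of the two paths left by deleting $e,f$, and we reroute that path. Applying (F4) inside $S$ again gives a difference of 2.

* **Neither situation occurs.** If $H_i$ is tight, use Lemma 15. Otherwise, choose a nontrivial 3-edge-cut whose side $S$ holding $f$ is maximal. Its other side holds $e$. Contracting $S$ to $z$ gives a tight bipartite graph. Choose an edge $f'$ at $z$ disjoint from $e$. For each other edge $g$ at $z$, fix a path through $f$ in the 2-connected graph $H_i[S]$ joining the ends of $f'$ and $g$, and add its length to that of $g$. Cycles through $e,f'$ now lift to cycles through $e,f$ of the same length. Apply Lemma 15.

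This proves the claim.

If $\lfloor\sqrt m\rfloor$ consecutive sections each induce $K_2$, they form a ladder, which has the required even run. Otherwise, $\Omega(\sqrt m)$ of the sections $Y_2,\dots,Y_{m-1}$ have more than two vertices. Let $Y_j$ be the last of these.

The graph $G[Y_j\cup Y_{j+1}]$ is 2-connected. Indeed, a cut edge would divide it into two bipartite 3-poles. By the colour condition on their legs, this edge would separate the vertices $a,a'$ of $Y_j$ and also the vertices $b,b'$ of $Y_{j+1}$. That is impossible, since the two sections are disjoint and connected.

This graph has four vertices of degree 2. Among them, $a,a'\in Y_j$ have different colours, and they are nonadjacent because $H_j$ is simple. By (F4), it contains two $a$–$a'$ paths whose lengths differ by 2.

Combine either path with pairs of paths through $Y_{j-1},\dots,Y_2$, and close the cycle by a fixed path in $Y_1$. These cycles avoid the edges between $Y_m$ and $Y_1$, so they are even. Their lengths form a translate of
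$$\{0,2\}+T_2+\dots+T_{j-1}.$$
By Lemma 4, $T_2+\dots+T_{j-1}$ contains a progression with difference 4 and $\Omega(\sqrt m/\log n)$ terms. Adding $\{0,2\}$ gives the required even run. ∎
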